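\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Ex}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Arithmetic colorings and flows of graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Adderio and Moci proved that the arithmetic Tutte polynomial of a
labelled graph counts its arithmetic $q$-colorings and $q$-flows
whenever every label divides $q$.

We deduce both formulas from a single splitting of the vertex lattice,
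obtained by choosing a root in each connected component. The proof uses
no deletion-contraction, no determinants, and no Smith normal form or
structure theorem for abelian groups.
\end{abstract}

\maketitle

\section*{Introduction}

By two classical theorems of Tutte \cite{Tu}, the proper colorings and
the nowhere zero flows of a graph are counted by evaluations of one
polynomial in two variables.

In \cite{DM} D'Adderio and Moci extended these theorems to graphs whose
edges are labelled by positive integers. There the Tutte polynomial is
replaced by the \textit{arithmetic Tutte polynomial} of \cite{Mo,DM2}.
Each of their two proofs consists of a deletion-contraction induction
with three cases, a reduction to connected graphs, and the computation
of a greatest common divisor of minors.

In \cite{BM} Br\"and\'en and Moci counted the colorings and the flows
of any list of elements in a finitely generated abelian group,
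expressing them as sums over sublists. This is the closest work to the
present one, and the simplest earlier approach that we know. For
colorings see also \cite{KTT,CW,LTY} and the recent \cite{CF}. In these
papers the terms of the sum are evaluated through the structure of
finitely generated abelian groups or the Smith normal form, and the
result is a quasi-polynomial. To recover the theorems of \cite{DM} one
must then identify its values at the common multiples of the labels.

In this note we prove both theorems (\textbf{Theorem \ref{thm:color}}
and \textbf{Theorem \ref{thm:flow}}) by using the divisibility
hypothesis at the very beginning. Let $L$ and $B$ be the lattices
spanned by a set of edges with and without their labels. If every label
divides $q$, then
$$
qB\subseteq L\subseteq B,
$$
and $B$ has an evident complement in the vertex lattice. So the
multiplicity of the set of edges is the order of $B/L$, and this group
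is unaffected by reduction modulo $q$. We never need to compute its
order or its cyclic factors.

The other ingredients are standard. The use of inclusion-exclusion goes
back to Whitney \cite{Wh}, and it underlies the quasi-polynomial
formulas just mentioned. The double sum in Section \ref{sec:proofcolor}
is the usual Fourier duality between colorings and flows (see
\cite[Section 2.4]{So}). Labelled graphs were viewed as quotients of
scaled unimodular lists, for other purposes, by Backman and Lenz
\cite{BL} and by Lenz \cite{Le}.

The first section sets up the notation for labelled graphs.

The second section recalls their arithmetic matroids and contains our
only lemma.

The third and fourth sections state and prove the theorem on colorings,
and the fifth and sixth do the same for flows.

The last section compares the argument with the earlier ones.

\section{Labelled graphs}

The definitions in this note are those of \cite{DM}. Let $\G=(V,E)$ be
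a finite graph without loops, possibly with multiple edges, whose edge
set is partitioned into a set $R$ of \textit{regular} edges and a set
$D$ of \textit{dotted} edges. Together with a map
$\ell:E\to\{1,2,3,\dots\}$ it forms a \textit{labelled graph}
$(\G,\ell)$. We orient the edges arbitrarily, and we write $e^+$ and
$e^-$ for the head and the tail of $e$.

A positive integer $q$ is \textit{admissible} if it is a multiple of
$\ell(e)$ for every $e\in E$.

\bigskip

\textit{From now on $q$ is an admissible integer, and $H:=\Z/q\Z$.}

\bigskip

Let $k$ be the number of connected components of $\G$, and let $\oV$ be
the vertex set of the graph obtained from $\G$ by contracting all the
dotted edges. For $A\subseteq R$, let $k(A)$ be the number of connected
components of $(V,A\cup D)$. Thus
$$
k(\emptyset)=|\oV|\qquad\text{and}\qquad k(R)=k.
$$

\begin{Ex}\label{ex:triangle}
Our running example is a cyclically oriented triangle with two regular
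edges $e_1,e_2$ of label $2$ and one dotted edge $e_3$ of label $4$.
Here $|\oV|=2$, $k=1$, and the admissible integers are the positive
multiples of $4$.
\end{Ex}

\section{Arithmetic matroids}

\subsection{Definitions}

Let $\Z^V$ be the free abelian group with basis $V$. For $e\in E$ set
$$
b_e:=e^+-e^-\in\Z^V,\qquad x_e:=\ell(e)\,b_e,
$$
and let $G:=\Z^V/\langle x_e: e\in D\rangle$. For $A\subseteq R$, let
$\langle A\rangle$ be the subgroup of $G$ generated by the classes of
the $x_e$ with $e\in A$.

The \textit{arithmetic matroid} of $(\G,\ell)$ is given by two
functions on the subsets of $R$. The \textit{rank} $\rk(A)$ is the rank
of the abelian group $\langle A\rangle$. The \textit{multiplicity}
$m(A)$ is the index of $\langle A\rangle$ in the largest subgroup of
$G$ that contains it with finite index; in other words, it is the order
of the largest finite subgroup of $G/\langle A\rangle$. The
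\textit{arithmetic Tutte polynomial} is
$$
M_{\G,\ell}(x,y):=\sum_{A\subseteq R}
m(A)\,(x-1)^{\rk(R)-\rk(A)}(y-1)^{|A|-\rk(A)}.
$$
We need nothing about arithmetic matroids beyond these definitions.

\subsection{A splitting lemma}

For $A\subseteq R$, reducing the vectors $x_e$ modulo $q$ gives a
homomorphism
$$
\partial_A:H^{A\cup D}\longrightarrow H^V,\qquad
\partial_Aw:=\sum_{e\in A\cup D}w(e)\,x_e .
$$

\begin{Lem}\label{lem:split}
For every $A\subseteq R$,
$$
\rk(A)=|\oV|-k(A)\qquad\text{and}\qquad
|H^V/\Ima\partial_A|=m(A)\,q^{k(A)}.
$$
\end{Lem}

\begin{proof}
Let $B:=\langle b_e:e\in A\cup D\rangle$ and
$L:=\langle x_e:e\in A\cup D\rangle$. Since $q$ is admissible,
$qB\subseteq L\subseteq B$. Hence the finitely generated group $B/L$ is
killed by $q$, and in particular it is finite.

Choose a root in each component of $(V,A\cup D)$, and let $\rho$ be the
endomorphism of $\Z^V$ that sends each vertex to the root of its
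component. It is a projection onto the span of the roots, so its kernel
is generated by the elements $v-\rho(v)$ with $v\in V$. This kernel is
$B$: indeed $\rho(b_e)=0$ for $e\in A\cup D$, and $v-\rho(v)$ is a
signed sum of such $b_e$ along a path. Therefore
$\Z^V=B\oplus\Z^{k(A)}$, and
\begin{equation}\label{eq:split}
G/\langle A\rangle\;\cong\;\Z^V/L\;\cong\;(B/L)\oplus\Z^{k(A)}.
\end{equation}
So $m(A)=|B/L|$, and $G/\langle A\rangle$ has rank $k(A)$. The case
$A=\emptyset$ shows that $G$ has rank $|\oV|$, and the first formula
follows by subtraction. For the second, divide each group in
\eqref{eq:split} by its subgroup of multiples of $q$. As $q$ kills
$B/L$, we get
\[
H^V/\Ima\partial_A\;\cong\;\Z^V/(L+q\Z^V)\;\cong\;
(B/L)\oplus H^{k(A)}.\qedhere
\]
\end{proof}

By the first formula of the lemma,
\begin{equation}\label{eq:tutte}
M_{\G,\ell}(x,y)=\sum_{A\subseteq R}
m(A)\,(x-1)^{k(A)-k}(y-1)^{|A|-|\oV|+k(A)}.
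\end{equation}

\begin{Rem}\label{rm:classical}
If $\ell\equiv1$ and $D=\emptyset$, then every $q$ is admissible and
$L=B$ for every $A$. So $m\equiv 1$, and \eqref{eq:tutte} is the
ordinary Tutte polynomial $T_{\G}(x,y)$.
\end{Rem}

\begin{Ex}\label{ex:tutte}
In Example \ref{ex:triangle} the group $B/L$ is $\Z/4\Z$ for
$A=\emptyset$, it is $\Z/2\Z\oplus\Z/4\Z$ for $A=\{e_1\}$ and
$A=\{e_2\}$, and it is $(\Z/2\Z)^2$ for $A=R$. Hence
$$
M_{\G,\ell}(x,y)=4(x-1)+8+8+4(y-1)=4x+4y+8.
$$
\end{Ex}

\section{Arithmetic colorings}

\subsection{Definitions}

We say that a map $c:V\to H$ \textit{kills} the edge $e$ if
$\ell(e)\,c(e^+)=\ell(e)\,c(e^-)$. Equivalently $c\cdot x_e=0$, where
the dot is the standard $H$-valued scalar product. An
\textit{arithmetic $q$-coloring} is a map $c:V\to H$ that kills every
dotted edge and no regular edge. The number of these maps is denoted by
$\chi_{\G,\ell}(q)$.

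\subsection{Main result}

\begin{Thm}[D'Adderio--Moci \cite{DM}]\label{thm:color}
For every labelled graph $(\G,\ell)$ with $k$ connected components and
every admissible $q$,
$$
\chi_{\G,\ell}(q)=(-1)^{|\oV|-k}\,q^k\,M_{\G,\ell}(1-q,0).
$$
\end{Thm}

\begin{Ex}
For the triangle of Example \ref{ex:triangle} the formula gives
$4q^2-12q$, which is $16$ at $q=4$. Indeed modulo $4$ the dotted edge is
always killed, and the colors must differ by an odd amount along each
regular edge. This leaves $4\cdot2\cdot2$ colorings.
\end{Ex}

By Remark \ref{rm:classical}, the theorem contains Tutte's formula for
the chromatic polynomial.

\begin{Cor}[Tutte \cite{Tu}]
A graph $\G$ with $k$ connected components has
$(-1)^{|V|-k}q^kT_{\G}(1-q,0)$ proper $q$-colorings.
\end{Cor}

\section{Proof of Theorem \ref{thm:color}}\label{sec:proofcolor}

For $A\subseteq R$, let $C(A)$ be the number of maps $c\in H^V$ that
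kill every edge of $A\cup D$, and possibly others.

Let $\zeta:=\exp(2\pi i/q)$. For $a\in H^n$ the sum
$\sum_{t\in H^n}\zeta^{a\cdot t}$ is a product of $n$ geometric sums, so
it equals $q^n$ if $a=0$ and vanishes otherwise. Since
$c\cdot\partial_Aw=\sum_{e\in A\cup D}w(e)\,(c\cdot x_e)$, summing first
over $w$ or first over $c$ gives respectively the two equalities
$$
q^{|A\cup D|}\,C(A)
=\sum_{c\in H^V}\;\sum_{w\in H^{A\cup D}}\zeta^{\,c\cdot\partial_Aw}
=q^{|V|}\,|\Ker\partial_A|.
$$
As $|\Ker\partial_A|\cdot|\Ima\partial_A|=q^{|A\cup D|}$, Lemma
\ref{lem:split} yields
$C(A)=q^{|V|}/|\Ima\partial_A|=m(A)\,q^{k(A)}$. By inclusion-exclusion,
$$
\chi_{\G,\ell}(q)=\sum_{A\subseteq R}(-1)^{|A|}\,m(A)\,q^{k(A)}
=(-1)^{|\oV|-k}\,q^k\,M_{\G,\ell}(1-q,0),
$$
where the last equality holds term by term, by \eqref{eq:tutte}.\qed

\section{Arithmetic flows}

\subsection{Definitions}

An \textit{arithmetic $q$-flow} is a map $w:E\to H$ that is nonzero on
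every regular edge and satisfies
$$
\sum_{e:\,e^+=v}\ell(e)\,w(e)=\sum_{e:\,e^-=v}\ell(e)\,w(e)
\qquad\text{for all }v\in V.
$$
These equations say exactly that $\partial_Rw=0$. The number of
arithmetic $q$-flows is denoted by $\chi^*_{\G,\ell}(q)$.

\subsection{Main result}

\begin{Thm}[D'Adderio--Moci \cite{DM}]\label{thm:flow}
For every labelled graph $(\G,\ell)$ with $k$ connected components and
every admissible $q$,
$$
\chi^*_{\G,\ell}(q)
=(-1)^{|R|-|\oV|+k}\,q^{|D|-|V|+|\oV|}\,M_{\G,\ell}(0,1-q).
$$
\end{Thm}

\begin{Ex}
For the triangle of Example \ref{ex:triangle} the formula gives
$4q-12$, which is $4$ at $q=4$. Indeed modulo $4$ the equations read
$2w(e_1)=2w(e_2)=4w(e_3)=0$, so $w(e_1)=w(e_2)=2$ and $w(e_3)$ is
arbitrary.
\end{Ex}

Remark \ref{rm:classical} again gives the classical case.

\begin{Cor}[Tutte \cite{Tu}]
A graph $\G$ with $k$ connected components has
$(-1)^{|E|-|V|+k}\,T_{\G}(0,1-q)$ nowhere zero $q$-flows.
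\end{Cor}

\section{Proof of Theorem \ref{thm:flow}}

For $A\subseteq R$, the solutions of $\partial_Rw=0$ that vanish on
$R\setminus A$ are the elements of $\Ker\partial_A$, extended by zero.
By Lemma \ref{lem:split} their number is
$$
q^{|A|+|D|}/|\Ima\partial_A|=m(A)\,q^{|A|+|D|-|V|+k(A)}.
$$
By inclusion-exclusion,
\begin{align*}
\chi^*_{\G,\ell}(q)
&=\sum_{A\subseteq R}(-1)^{|R|-|A|}\,m(A)\,q^{|A|+|D|-|V|+k(A)}\\
&=(-1)^{|R|-|\oV|+k}\,q^{|D|-|V|+|\oV|}\,M_{\G,\ell}(0,1-q),
\end{align*}
where again the last equality holds term by term, by
\eqref{eq:tutte}.\qed

\section{Final comments}

The formulas of Br\"and\'en and Moci \cite[Theorem 9.1]{BM} are more
general than the theorems proved here, since they apply to every list
and every $q$. Reaching Theorems \ref{thm:color} and \ref{thm:flow}
through them involves three further steps besides the expansion over
sublists.
\begin{enumerate}
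\item One evaluates each term by means of the isomorphisms
$$
\operatorname{Hom}(K,H)\cong K/qK\cong H^r\oplus K_t/qK_t,
$$
where $K$ is a finitely generated abelian group of rank $r$ and torsion
subgroup $K_t$. These come from the structure theorem.
\item One checks that an admissible $q$ kills the torsion of every
$G/\langle A\rangle$. The orders of these groups do not suffice for
this: in Example \ref{ex:tutte} the integer $4$ is admissible, while
$m(\{e_1\})=8$.
\item One passes from the flows of \cite{BM}, which are defined on $R$
alone by an equation in $G/qG$, to those of \cite{DM}, by counting their
extensions to the dotted edges.
\end{enumerate}
In our proof the explicit splitting \eqref{eq:split} settles the second
step and, together with the double sum of Section \ref{sec:proofcolor},
replaces the first. The third step does not arise, because the dotted
edges belong to the domain of $\partial_A$ from the start.

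Finally, admissibility was used only to obtain the inclusion
$qB\subseteq L$. The same proof therefore gives both formulas under the
weaker assumption that
$$
q\,b_e\in\langle x_f: f\in D\cup\{e\}\rangle
\qquad\text{for every }e\in E.
$$
For $D=\emptyset$ this is equivalent to admissibility. In general it is
not: for two parallel dotted edges with labels $2$ and $3$, it holds for
every positive integer $q$.

\end{document}
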